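\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A heat kernel proof of Ricci pinching on four-manifolds
with positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gursky and Viaclovsky proved that if a closed four-manifold has positive
scalar curvature and a certain conformal invariant is positive, then some
conformal metric has $\sigma_2(A^t)>0$, and hence pinched Ricci curvature.
The endpoint $t=1$ is due to Chang, Gursky and Yang. We give a short proof,
for all $t\le 1$, which uses only linear theory and Schauder's fixed point
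theorem. A fixed point satisfies the required inequality on average, and
the heat equation turns this into a pointwise inequality.
\end{abstract}

\section{Introduction}

Throughout, $(M,g)$ is a closed, connected Riemannian four-manifold, with
Ricci tensor $Ric_g$ and scalar curvature $R_g$. Two invariants of the
conformal class $[g]$ will concern us. One is the Yamabe invariant
\begin{align}
Y[g]=\inf_{\tilde g\in[g]} Vol(\tilde g)^{-1/2}\int_M R_{\tilde g}\,
dvol_{\tilde g}.
\end{align}
The other is
\begin{align}
\label{F2}
\mathcal F_2([g])=\int_M\Big(-\frac12|Ric_g|^2+\frac16R_g^2\Big)\,dvol_g,
\end{align}
which is conformally invariant because of the Chern--Gauss--Bonnet formula
\cite{Besse}. For real $t$, put
\begin{align}
A^t_g=\frac12\Big(Ric_g-\frac t6R_g\,g\Big),
\end{align}
so that $A^1_g$ is the Schouten tensor, and write $\sigma_2$ for the second
elementary symmetric function of the eigenvalues. Our purpose is to give a
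simple proof of the main theorem of \cite{GV}.

\begin{theorem}[Gursky--Viaclovsky]
\label{main}
Suppose that $R_g>0$, and that $t_0\le1$ satisfies
\begin{align}
\label{assump}
\lambda\equiv\mathcal F_2([g])+\frac16(1-t_0)(2-t_0)(Y[g])^2>0 .
\end{align}
Then $[g]$ contains a smooth metric $\tilde g$ such that, at every point,
$R_{\tilde g}>0$, $\sigma_2(\tilde g^{-1}A^{t_0}_{\tilde g})>0$, and
\begin{align}
\label{Ricineq}
(t_0-1)R_{\tilde g}\,\tilde g<2Ric_{\tilde g}<(2-t_0)R_{\tilde g}\,\tilde g .
\end{align}
\end{theorem}

The case $t_0=0$ is used in \cite{GV} to prove positivity of the Paneitz
operator. The case $t_0=1$ contains an earlier theorem from \cite{CGY}.

\begin{corollary}[Chang--Gursky--Yang]
\label{cor}
If $R_g>0$ and $\mathcal F_2([g])>0$, then some $\tilde g\in[g]$ has
$\sigma_2(\tilde g^{-1}A^1_{\tilde g})>0$ and
$0<2Ric_{\tilde g}<R_{\tilde g}\,\tilde g$.
\end{corollary}

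Chang, Gursky and Yang solved a fourth-order regularization of the
$\sigma_2$ equation, proved integral estimates for the solutions, and then
smoothed them by the Yamabe flow. Gursky and Viaclovsky applied the
continuity method to a family of fully nonlinear equations. This requires
$C^0$, $C^1$ and $C^2$ estimates, including the gradient estimate of
\cite{GW}, \cite{LL}, followed by the Evans--Krylov theorem. Chen \cite{Chen}
later obtained the $C^1$ and $C^2$ estimates in a single step, and Chang and
Chen \cite{ChangChen} gave a simplified proof of Corollary~\ref{cor}.
Criteria for positivity of $\sigma_2$ in other dimensions, again proved by
solving fully nonlinear equations, are in \cite{GLW}, \cite{DN} and
\cite{GWW}. Recently Wang and Wei \cite{WW} used principal eigenfunctions of
linear operators to reprove Gursky's theorem on the first Betti number,
which is a consequence of Corollary~\ref{cor}.

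Theorem \ref{main} asserts only an inequality, and we will prove it without
solving a $\sigma_2$ equation. The Schouten tensor of $\tilde g=e^{-2u}g$ is
\begin{align}
\label{change}
A_u=A^1_g+\nabla^2u+du\otimes du-\frac12|\nabla u|^2g .
\end{align}
Let $J_u=\tr_gA_u$ be its trace and $E_u=A_u-\frac14J_u\,g$ its trace-free
part. The theorem amounts to finding $u$ for which
\begin{align}
\label{F}
F_u\equiv J_u-\kappa|E_u|>0,\qquad\mbox{where }
\kappa=\frac{2}{\sqrt3\,(3-2t_0)}\in(0,2).
\end{align}
Let $H_s=e^{s\Delta}$ be the heat semigroup of $g$. We first solve the
averaged inequality
\begin{align}
\label{averaged}
J_u\ge H_\epsilon\big(\kappa|E_u|+\delta\big),
\end{align}
with $\delta>0$ independent of $\epsilon>0$. Here the averaging supplies
compactness, and the only estimate needed is the $L^2$ inequality coming
from (\ref{assump}). We then show that $F_v>0$ for
\begin{align}
\label{vdef}
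v=\log H_\tau(e^u),
\end{align}
provided $\tau$ is small and $\epsilon$ is small in terms of $\tau$.
No limit $\epsilon\to0$ is taken. Thus the continuity method, the
{\it a priori} estimates for fully nonlinear equations, and the
Evans--Krylov theorem are all dispensed with.

Several ingredients are borrowed. The plan of solving a regularized problem
and then smoothing by a flow is that of \cite{CGY}. The inequality
(\ref{L2}) and the algebra leading to (\ref{Ricineq}) come from \cite{CGY}
and \cite{GV}, and are reproved below. Treating the norm of a curvature
tensor as a potential for the conformal Laplacian is familiar from the
modified scalar curvature of \cite{Gursky}, and the $L^2$ comparison of $J_u$
with $E_u$ is in the spirit of Cordes \cite{Cordes}. Smoothing of Hessian
inequalities by kernels goes back to \cite{GreeneWu}; see also \cite{NiTam}.
The computation in Section~\ref{heat} is a variant of those of Li--Yau
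\cite{LiYau} and Hamilton \cite{Hamilton}, and its error terms are absorbed
by the device used in \cite{Chen}. To our knowledge, the use of
(\ref{averaged}) and (\ref{vdef}) in this problem is new.

Section \ref{integral} contains the integral inequalities. We solve
(\ref{averaged}) in Section~\ref{fixed}, estimate $F_v$ in
Section~\ref{heat}, and combine the two in Section~\ref{final}.

\section{Integral inequalities}
\label{integral}

From now on the hypotheses of Theorem \ref{main} are in force. Unless
otherwise indicated, norms, traces, derivatives and integrals refer to $g$,
and $\Delta=\tr\nabla^2$. Put $J=R_g/6>0$. The trace of (\ref{change}) is
\begin{align}
\label{Ju}
J_u=J+\Delta u-|\nabla u|^2=e^{u}(-\Delta+J)e^{-u}.
\end{align}
The curvature of $\tilde g=e^{-2u}g$ is given by
\begin{align}
\label{curv}
R_{\tilde g}=6e^{2u}J_u,\qquad
2Ric_{\tilde g}=4E_u+\frac12R_{\tilde g}\,\tilde g .
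\end{align}
The tensor $A^{t_0}_{\tilde g}=A_u+\frac{1-t_0}{2}J_u\,g$ has trace
$(3-2t_0)J_u$ and trace-free part $E_u$. Hence
\begin{align}
\label{sigma}
\sigma_2(g^{-1}A^{t_0}_{\tilde g})
=\frac38(3-2t_0)^2J_u^2-\frac12|E_u|^2
=\frac{1}{2\kappa^2}\big(J_u^2-\kappa^2|E_u|^2\big).
\end{align}

\begin{lemma}
\label{intlemma}
Every $u\in C^\infty(M)$ satisfies $\int_MJ_u\le\int_MJ$ and
\begin{align}
\label{L2}
\int_M\big(J_u^2-\kappa^2|E_u|^2\big)\ge\frac12\kappa^2\lambda .
\end{align}
\end{lemma}

\begin{proof}
The first inequality follows by integrating (\ref{Ju}). Computing
(\ref{F2}) in the metric $\tilde g$, by means of (\ref{curv}) and
$dvol_{\tilde g}=e^{-4u}dvol_g$, gives
$\mathcal F_2([g])=\int_M(\frac32J_u^2-2|E_u|^2)$. Since
$(3-2t_0)^2=1+4(1-t_0)(2-t_0)$, it follows that
\begin{align*}
\frac{2}{\kappa^2}\int_M\big(J_u^2-\kappa^2|E_u|^2\big)
=\mathcal F_2([g])+6(1-t_0)(2-t_0)\int_MJ_u^2 .
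\end{align*}
Now $Y[g]\ge0$ because $R_g>0$, so the Cauchy--Schwarz inequality yields
\begin{align*}
36\int_MJ_u^2=\int_MR_{\tilde g}^2\,dvol_{\tilde g}
\ge Vol(\tilde g)^{-1}\Big(\int_MR_{\tilde g}\,dvol_{\tilde g}\Big)^2
\ge(Y[g])^2 .
\end{align*}
As $(1-t_0)(2-t_0)\ge0$, this proves (\ref{L2}).
\end{proof}

\section{Fixed point}
\label{fixed}

We recall that $H_sf(x)=\int_Mp_s(x,y)f(y)\,dvol_g(y)$, where for $s>0$ the
heat kernel $p_s$ is smooth, symmetric and strictly positive, with integral
one in each variable (see \cite{Chavel}). In particular $H_s$ is
self-adjoint, preserves order, fixes constants, and does not increase the
$L^2$ norm. Define
\begin{align}
\label{delta}
\delta=\frac{\kappa^2\lambda}{8\int_MJ}>0 .
\end{align}

\begin{proposition}
\label{fixedprop}
For every $\epsilon>0$, the inequality (\ref{averaged}) has a solution
$u\in C^\infty(M)$.
\end{proposition}

\begin{proof}
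Choose $N$ so large that all the functions $p_\epsilon(\cdot,y)$, $y\in M$,
belong to
\begin{align*}
\mathcal K=\{h\in C^0(M)\ :\ N^{-1}\le h\le N,\ \ \mathrm{Lip}(h)\le N\}.
\end{align*}
This is a compact convex subset of $C^0(M)$. For $h\in\mathcal K$, let $\mu$
be the lowest eigenvalue of the linear problem
\begin{align}
\label{eigen}
(-\Delta+J)\phi=\mu h\phi .
\end{align}
The Rayleigh quotient shows that $0<\mu\le N\max J$. As usual, $\mu$ is
simple and has a positive eigenfunction $\phi_h$, which we normalize by
$\max\phi_h=1$. By orthogonality, all other eigenvalues have eigenfunctions
which change sign.

The map $h\mapsto\phi_h\in C^2(M)$ is continuous. Indeed, the linear Schauder
estimates \cite[Chapter 6]{GT} bound $\phi_h$ in $C^{2,1/2}(M)$ uniformly on
$\mathcal K$. If $h_j\to h$, then any subsequential $C^2$ limit of
$\phi_{h_j}$ is a nonnegative eigenfunction for $h$ with maximum $1$, and so
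equals $\phi_h$.

Given $h\in\mathcal K$, set
\begin{align*}
u=-\log\phi_h,\qquad f=\kappa|E_u|+\delta,\qquad
T(h)=\frac{H_\epsilon f}{\int_Mf}.
\end{align*}
Then $T(h)$ depends continuously on $h$. It is an average of the functions
$p_\epsilon(\cdot,y)$ with respect to a probability measure, so it lies in
$\mathcal K$. By Schauder's theorem \cite[Theorem 11.1]{GT}, a continuous
self-map of a compact convex subset of a Banach space has a fixed point.
Let $h=T(h)$. Then $h$ is smooth, hence so is $u$, and (\ref{Ju}) and
(\ref{eigen}) give
\begin{align*}
J_u=\mu h=\nu\,H_\epsilon\big(\kappa|E_u|+\delta\big)
\end{align*}
for a constant $\nu>0$.

It remains to see that $\nu>1$. If not, then $0<J_u\le q+\delta$, where
$q=\kappa H_\epsilon|E_u|$. Multiplying by $2J_u$ and using
$2J_uq\le J_u^2+q^2$, we find $J_u^2-q^2\le2\delta J_u$. Since
$\int_Mq^2\le\kappa^2\int_M|E_u|^2$, Lemma \ref{intlemma} and (\ref{delta})
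give
\begin{align*}
\frac12\kappa^2\lambda\le\int_M\big(J_u^2-q^2\big)
\le2\delta\int_MJ=\frac14\kappa^2\lambda ,
\end{align*}
which contradicts $\lambda>0$.
\end{proof}

\section{Heat flow estimate}
\label{heat}

Write $\mathcal D=\partial_s-\Delta$, where $\Delta$ acts on tensors as the
rough Laplacian. We use the maximum principle in the following form: if $f$
is smooth on $M\times[0,\tau]$ and $\mathcal Df\ge0$, then
$f(\cdot,\tau)\ge H_\tau f(\cdot,0)$.

\begin{proposition}
\label{heatprop}
There are constants $a,b>0$, depending only on $(M,g)$, such that for every
$u\in C^\infty(M)$ and $\tau>0$, the function $v=\log H_\tau(e^u)$ satisfies
\begin{align}
\label{heatineq}
e^{-a\tau}F_v\ge\frac{H_\tau(e^uF_u)}{H_\tau(e^u)}-b\tau .
\end{align}
\end{proposition}

\begin{proof}
For $0\le s\le\tau$, let $w=H_s(e^u)$ and $v=\log w$. By (\ref{change}),
\begin{align*}
B\equiv wA_v=\nabla^2w-\frac12w|\nabla v|^2g+wA^1_g .
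\end{align*}
Since $\mathcal Dw=0$, the three terms evolve according to
\begin{align*}
\mathcal D(\nabla^2w)&=Rm*\nabla^2w+\nabla Rm*\nabla w,\\
\mathcal D(w|\nabla v|^2)&=-2w\big(|\nabla^2v|^2+Ric_g(\nabla v,\nabla v)\big),\\
\mathcal D(wA^1_g)&=-2\nabla_{\nabla w}A^1_g-w\,\Delta A^1_g .
\end{align*}
The first line is the commutator of $\nabla^2$ and $\Delta$; here $Rm$ is the
curvature tensor of $g$, and $*$ denotes a fixed linear combination of
contractions. The second line follows from Bochner's formula, together with
$\mathcal Dv=|\nabla v|^2$ and the product rule
$\mathcal D(wf)=w(\mathcal Df-2\langle\nabla v,\nabla f\rangle)$. The third
is the product rule again. Substituting $\nabla w=w\nabla v$ and
$\nabla^2w=w(\nabla^2v+dv\otimes dv)$, we obtain
\begin{align}
\label{DB}
\mathcal DB=w\big(|\nabla^2v|^2g+Z\big),\qquad
|Z|\le\frac a4\big(1+|\nabla^2v|+|\nabla v|^2\big),
\end{align}
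where $a>0$ depends only on $(M,g)$.

Let $B^\circ=wE_v$ be the trace-free part of $B$. For a constant $\theta>0$,
define the smooth functions
\begin{align*}
\rho=\big(|B^\circ|^2+\theta^2\big)^{1/2},\qquad G=\tr B-\kappa\rho .
\end{align*}
Because $|\nabla\rho|\le|\nabla B^\circ|$, and $\mathcal DB^\circ$ is the
trace-free part of $wZ$,
\begin{align*}
\rho\,\mathcal D\rho
=\langle B^\circ,\mathcal DB^\circ\rangle-|\nabla B^\circ|^2+|\nabla\rho|^2
\le\rho\,w|Z| .
\end{align*}
As $|\tr Z|\le2|Z|$ and $\kappa<2$, it follows from (\ref{DB}) that
\begin{align}
\label{DG}
\mathcal DG\ge w\Big(4|\nabla^2v|^2-a\big(1+|\nabla^2v|+|\nabla v|^2\big)\Big).
\end{align}
The gradient term is controlled by (\ref{Ju}) and the inequality
$G\le\tr B=wJ_v$:
\begin{align*}
|\nabla v|^2=J+\Delta v-J_v\le J+2|\nabla^2v|-\frac Gw .
\end{align*}
Inserting this in (\ref{DG}) and completing the square,
\begin{align*}
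\mathcal DG\ge aG+w\Big(4|\nabla^2v|^2-3a|\nabla^2v|-a(1+J)\Big)\ge aG-bw,
\end{align*}
with $b=a^2+a(1+\max J)$. Therefore
$\mathcal D(e^{-as}G+bsw)\ge b(1-e^{-as})w\ge0$, and the maximum principle
gives
\begin{align*}
e^{-a\tau}G(\cdot,\tau)+b\tau\,w(\cdot,\tau)\ge H_\tau G(\cdot,0).
\end{align*}
As $\theta\to0$, $G$ converges uniformly to $wF_v$. Dividing by
$w(\cdot,\tau)$, we arrive at (\ref{heatineq}).
\end{proof}

\begin{remark}
It matters that $e^u$, rather than $u$, evolves by the heat equation. This is
what makes the leading term in (\ref{DB}) a multiple of $g$, so that the
endpoint $t_0=1$ needs no separate treatment.
\end{remark}

\section{Proof of Theorem \ref{main}}
\label{final}

With $\delta$ as in (\ref{delta}) and $b$ as in Proposition \ref{heatprop},
fix $\tau>0$ such that $b\tau<\delta/2$. Since $p_\tau$ is smooth and
positive, there is a constant $K>0$ with
\begin{align*}
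J(y)-\Delta_y\log p_\tau(x,y)\le K\qquad\mbox{for all }x,y\in M .
\end{align*}
Next fix $\epsilon>0$ such that $K(e^{K\epsilon}-1)\le\delta/2$. Finally, let
$u$ be the solution of (\ref{averaged}) given by Proposition
\ref{fixedprop}. Note that $J_u>0$.

\begin{lemma}
\label{avglemma}
This function satisfies $H_\tau(e^uF_u)\ge\frac\delta2H_\tau(e^u)$ on $M$.
\end{lemma}

\begin{proof}
Fix $x\in M$ and put $\psi(y)=p_\tau(x,y)e^{u(y)}$. We must show that
$\int_MF_u\psi\ge\frac\delta2\int_M\psi$. By (\ref{Ju}),
$\Delta u\ge J_u-J$, so
\begin{align}
\label{psi}
\Delta\psi\ge\psi\,\Delta\log\psi\ge(J_u-K)\psi .
\end{align}
Integrating (\ref{psi}) gives $\int_MJ_u\psi\le K\int_M\psi$. Since $J_u>0$,
(\ref{psi}) also gives $\mathcal D(e^{-Ks}\psi)\le0$, and hence
$\psi\le e^{K\epsilon}H_\epsilon\psi$ by the maximum principle. Using the
self-adjointness of $H_\epsilon$ and then (\ref{averaged}), we conclude that
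\begin{align*}
\int_M\big(\kappa|E_u|+\delta\big)\psi
&\le e^{K\epsilon}\int_M\psi\,H_\epsilon\big(\kappa|E_u|+\delta\big)
\le e^{K\epsilon}\int_MJ_u\psi\\
&\le\int_MJ_u\psi+K(e^{K\epsilon}-1)\int_M\psi
\le\int_M\Big(J_u+\frac\delta2\Big)\psi .
\end{align*}
This is the required inequality.
\end{proof}

Let $v=\log H_\tau(e^u)$ and $\tilde g=e^{-2v}g$. Proposition \ref{heatprop}
and Lemma \ref{avglemma} yield
\begin{align*}
e^{-a\tau}F_v\ge\frac\delta2-b\tau>0 .
\end{align*}
Thus $J_v>\kappa|E_v|$ everywhere. By (\ref{curv}) and (\ref{sigma}), the
smooth metric $\tilde g$ has $R_{\tilde g}>0$ and
$\sigma_2(\tilde g^{-1}A^{t_0}_{\tilde g})
=e^{4v}\sigma_2(g^{-1}A^{t_0}_{\tilde g})>0$.

To obtain (\ref{Ricineq}), let $\xi$ be an eigenvalue of $g^{-1}E_v$. The
other three eigenvalues sum to $-\xi$, so $\xi^2\le3(|E_v|^2-\xi^2)$.
Consequently
\begin{align*}
4e^{2v}|\xi|\le2\sqrt3\,e^{2v}|E_v|<\frac{2\sqrt3}{\kappa}\,e^{2v}J_v
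=\frac{3-2t_0}{2}R_{\tilde g}.
\end{align*}
By (\ref{curv}), the eigenvalues of $2\tilde g^{-1}Ric_{\tilde g}$ are the
numbers $\frac12R_{\tilde g}+4e^{2v}\xi$. They therefore lie strictly between
$(t_0-1)R_{\tilde g}$ and $(2-t_0)R_{\tilde g}$, and the proof is complete.
\qed

\end{document}
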